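# Exact supports and convex hulls of $G$-fans associated with rank 3 cluster-cyclic exchange matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akagi and Chen gave global and local upper bounds for the $G$-fan of a real cluster-cyclic exchange matrix of rank 3. We replace both inclusions by equalities. The support of the $G$-fan is obtained from one explicit convex cone by removing one wedge for each $g$-vector. Its convex hull is obtained by adding to it one simplicial cone for each $g$-vector. The closed convex hull is polyhedral if the Markov constant is 4; otherwise its extreme rays form a Cantor set of Hausdorff dimension zero. As applications, we determine the whole mutation fan, and we show that the cluster scattering diagram has no chambers outside the two cluster complexes.

Keywords: $G$-fan, support, convex hull, mutation fan, scattering diagram.

2020 Mathematics Subject Classification: 13F60, 05E45, 52A20.

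## 1. Introduction

### 1.1. Background

The $g$-vectors of an exchange matrix $B$ span a simplicial fan $\Delta(B)$, called the $G$-fan [FZ07, GHKK18]. The lattice points in its support $|\Delta(B)|$ index the cluster monomials, and the other lattice points index the remaining theta functions. One would therefore like to know the support exactly. In rank 2, its complement is empty or a single cone [Rea14]. In rank 3, the pictures in [Nak26] show a much more intricate shape.

### 1.2. Purpose and related works

A rank 3 exchange matrix is *cluster-cyclic* if every matrix in its mutation class has an oriented 3-cycle. For this class, Akagi and Chen [AC26a, Thms. 1.1, 1.2] proved a global and a local upper bound:
$$|\Delta(B)|\setminus\{0\}\subset Q_1^+\cup Q_2^+\cup Q_3^+,\qquad |\Delta^{\ge \mathbf w}(B)|\subset\mathscr V^{\mathbf w}.$$
Here $Q_i^+$ is a quadratic cone bounding the part of the fan in the initial direction $i$, and $\mathscr V^{\mathbf w}$ is a simplicial cone attached to a branch. When $B$ is minimal in its mutation class, they also obtained a single convex bound [AC26a, Thm. 1.6]. Our purpose is to determine these supports and their convex hulls for every real cluster-cyclic matrix.

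To our knowledge, the support has been determined only for the Markov quiver and its skew-symmetrizable variants [Cha12, Rea15, FG16, AC26b]. The mutation fan of the Markov quiver is given in [Rea15].

The matrix with weights $3,3,3$ is related to exceptional bundles on $\mathbb P^2$, where close analogues of our results are known. These include the Drézet–Le Potier curve [DLP85], the associated intervals and Cantor set [CHW17], and the triangles and diamonds of [Pri20, GR25]. They served as a model for the statements below, although our proofs do not use them.

The quadratic forms $q_k$ come from Lee and Lee [LL24], the limit vectors from [Nak26, AC26a], and the linear form $\delta$ is a grading in the sense of [Gra15]. Our main tool is a Euclidean algorithm for the piecewise linear mutation maps.

### 1.3. Conventions

Throughout, $B=(b_{ij})\in\mathrm M_3(\mathbb R)$ is cluster-cyclic. We take $B$ skew-symmetric; Remark 2.3 transfers the results to the skew-symmetrizable case.

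- The set $\mathcal T$ of reduced sequences in $1,2,3$ is viewed as a 3-regular tree, with an edge labeled $k$ between $\mathbf w$ and $\mathbf w[k]$. The prefix order is denoted by $\le$, and $\mathbf w^-$ is $\mathbf w$ without its last letter. The subfan $\Delta^{\ge\mathbf w}(B)$ consists of the $G$-cones at the vertices $\ge\mathbf w$ and their faces.
- The *weights* are $p_{ij}=|b_{ij}|\geq 2$, and $\alpha_{ij}\ge1$ is defined by $\alpha_{ij}+\alpha_{ij}^{-1}=p_{ij}$. The *Markov constant* is $C(B)=p_{12}^2+p_{23}^2+p_{31}^2-p_{12}p_{23}p_{31}$.
- We write $O=\mathbb R^3_{\ge0}$ and $[r]_+=\max(r,0)$. The symbols $\mathcal C(\cdots)$ and $\mathcal C^\circ(\cdots)$ denote the sets of nonnegative and of positive linear combinations.
- A triple $(k,s,t)$ is *oriented* if $b_{ks},b_{st},b_{tk}>0$. Each $k$ begins exactly one oriented triple.

Whenever an oriented triple $(k,s,t)$ is fixed, we put
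$$a=p_{st},\quad b=p_{kt},\quad c=p_{ks},\quad a'=bc-a,\qquad \alpha=\alpha_{st},\quad\beta=\alpha_{kt},\quad\gamma=\alpha_{ks}.\tag{1.1}$$

### 1.4. Main results

For $x\in\mathbb R^3$, define
$$\delta(x)=p_{23}x_1+p_{31}x_2+p_{12}x_3,$$
$$q(x)=\sum_i x_i^2+\sum_{i<j}p_{ij}x_ix_j-\sum_{(k,s,t)\text{ oriented}}(p_{ks}p_{kt}-2p_{st})\,[x_s]_+[-x_t]_+,$$
and set
$$\mathcal Q=\mathcal Q(B)=\{x\mid q(x)>0,\ \delta(x)>0\}.$$

The $g$-vectors adjacent to a given $g$-vector $\mathbf g$ converge in direction to two vectors $\mathbf u_{\mathbf g},\mathbf v_{\mathbf g}$, which are given explicitly in Subsection 2.3. Put
$$\Sigma_{\mathbf g}=\{\lambda\mathbf g+\mu\mathbf u_{\mathbf g}+\nu\mathbf v_{\mathbf g}\mid\lambda\in\mathbb R,\ \mu,\nu\ge0,\ \mu+\nu>0\},$$
and let $\Gamma_{\mathbf g}\subset\Sigma_{\mathbf g}$ be the part with $\lambda>0$. The first theorem determines the support. It needs no minimality assumption.

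**Theorem 1.1** (Proposition 4.3, Theorem 4.4). *The set $\mathcal Q$ is an open convex cone contained in $Q_1^+\cup Q_2^+\cup Q_3^+$, and*
$$|\Delta(B)|\setminus\{0\}=\mathcal Q\setminus\bigcup_{\mathbf g}\Sigma_{\mathbf g}.$$
*The sets $\mathcal Q\cap\Sigma_{\mathbf g}$ are pairwise disjoint, and they are the connected components of $\mathcal Q\setminus|\Delta(B)|$.*

The second theorem gives the smallest convex upper bounds, both globally and locally.

**Theorem 1.2** (Theorems 5.1, 5.2). *We have*
$$\operatorname{conv}|\Delta(B)|=|\Delta(B)|\sqcup\bigsqcup_{\mathbf g}\Gamma_{\mathbf g}.$$
*For every branch, we have*
$$|\Delta^{\ge\mathbf w}(B)|=\mathscr V^{\mathbf w}\cap|\Delta(B)|,\qquad \operatorname{conv}|\Delta^{\ge\mathbf w}(B)|=\mathscr V^{\mathbf w}\cap\operatorname{conv}|\Delta(B)|.$$

The shape of the convex hull depends on the Markov constant.

**Theorem 1.3** (Theorem 5.4). *If $C(B)=4$, then $\operatorname{conv}|\Delta(B)|=\mathcal Q\cup\{0\}$, and its closure is polyhedral. If $C(B)<4$, then the extreme rays of the closed convex hull are exactly its rays on $\partial\mathcal Q$. They form a Cantor set of Hausdorff dimension zero.*

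We also describe the rest of $\mathbb R^3$. Let $\Delta^-(B)=-\Delta(-B)$ be the opposite $G$-fan. An infinite reduced sequence is called *irrational* if each letter occurs in it infinitely often.

**Theorem 1.4** (Theorem 6.1, Corollary 6.2). *The maximal cones of the mutation fan are:*

- *the maximal cones of $\Delta(B)$ and of $\Delta^-(B)$;*
- *two simplicial cones for each $g$-vector;*
- *one cone of dimension 1 or 2 for each irrational sequence.*

*The union of the cones of the last kind has Hausdorff dimension at most 2. If $B$ is an integer matrix, this union contains no nonzero rational vector, and every chamber of the cluster scattering diagram belongs to $\Delta(B)$ or $\Delta^-(B)$.*

### 1.5. Structure of this paper

Section 2 collects the results that we quote. Section 3 introduces the algorithm. We determine the support in Section 4 and the convex hulls in Section 5. Section 6 contains the applications.

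## 2. Preliminaries

### 2.1. Cluster-cyclic matrices

Fix an oriented triple $(k,s,t)$. The matrix $\mu_k(B)$ has weights $a',b,c$ in place of $a,b,c$, and its oriented triples are $(k,t,s)$, $(t,s,k)$, $(s,k,t)$. Put
$$q_k(x)=x_k^2+x_s^2+x_t^2+c\,x_kx_s+b\,x_kx_t+a'x_sx_t.$$

**Proposition 2.1** ([AC26a, Prop. 3.4, Lem. 3.6, §4.2]; see also [BBH11, FT19]).

(a) *We have $p_{ij}\ge2$ and $C(B)\le4$, and $C(B)$ is invariant under mutation.*

(b) *If $\{i,j,k\}=\{1,2,3\}$, then $p_{ij}\le\alpha_{ik}p_{kj}$ and $\alpha_{ij}\le\alpha_{ik}\alpha_{kj}$.*

(c) *The form $q_k$ has exactly one positive eigenvalue. It is nondegenerate if and only if $C(B)<4$.*

Thus $\{q_k>0\}$ is the union of two opposite open convex cones. We write $Q_k^+$ for the one containing $O\setminus\{0\}$. Unlike [AC26a], we do not add the origin to it.

### 2.2. Mutation maps

The *mutation map* $\eta_k\colon x\mapsto x'$ is defined by
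$$x_k'=-x_k,\qquad x_s'=x_s-c[-x_k]_+,\qquad x_t'=x_t+b[x_k]_+.\tag{2.1}$$
It is a homeomorphism, and its inverse is the map $\eta_k$ of $\mu_k(B)$. A prime marks an object attached to $\mu_k(B)$. Let $\eta_{\mathbf w}$ be the composite along $\mathbf w$, and write $x^{\mathbf w}=\eta_{\mathbf w}(x)$. A condition on $x^{\mathbf w}$ always refers to the sets and functions defined from $B^{\mathbf w}$.

The next statement is the formula for changing the initial vertex. For integer matrices it follows from [NZ12, GHKK18]. For real matrices it is the dual mutation formula of [AC25a, Prop. 6.1], whose hypothesis holds in our class by [AC25b, Prop. 4.11].

**Proposition 2.2.** *Every $G$-cone lies in a closed orthant, and $\eta_{\mathbf w}^{-1}$ agrees with the matrix $G^{\mathbf w}$ on $O$. In particular, $\mathbf g_k^{\mathbf w}=\eta_{\mathbf w}^{-1}(\mathbf e_k)$, and the $G$-cone at $\mathbf w$ is $\{x\mid x^{\mathbf w}\in O\}$.*

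The substitution $(B,x)\mapsto(-B,-x)$ exchanges $s$ with $t$ and commutes with (2.1). It preserves $q$ and changes the sign of $\delta$. The words "by symmetry" refer to this substitution. It shows that the maximal cones of $\Delta^-(B)$ are the sets $\{x\mid x^{\mathbf w}\in-O\}$.

**Remark 2.3.** If $DB$ is skew-symmetric for a positive diagonal matrix $D$, then so is $D^{1/2}BD^{-1/2}$. The map $x\mapsto D^{1/2}x$ identifies the $G$-fans of these two matrices [AC26a, Prop. 2.17]. It also identifies their mutation maps, which in general are given by $x_k'=-x_k$ and $x'_j=x_j+[b_{jk}]_+[x_k]_+-[-b_{jk}]_+[-x_k]_+$ for $j\ne k$.

### 2.3. Limit vectors and local upper bounds

A *line of type $k$* is a bi-infinite path in $\mathcal T$ with no edge labeled $k$. A nonempty sequence is *in a branch* if it is not of the form $[k,s,k,s,\dots]$ for an oriented triple $(k,s,t)$ of $B$.

**Proposition 2.4** ([AC26a, Thm. 1.3, Lems. 3.15, 3.16, 3.18, 5.3, Thm. 7.4]).

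(a) *For each $g$-vector $\mathbf g$, all expressions $\mathbf g=\mathbf g_k^{\mathbf w}$ have the same $k$, and the vertices $\mathbf w$ form a line $L_{\mathbf g}$ of type $k$.*

(b) *Let $(k,s,t)$ be oriented. Along $[s,t,s,\dots]$ and $[t,s,t,\dots]$, the new $g$-vectors converge in direction to*
$$\mathbf u=\alpha\mathbf e_t-\mathbf e_s\qquad\text{and}\qquad \mathbf v=\mathbf e_t-\alpha\mathbf e_s+\alpha(\alpha b-c)\mathbf e_k,\tag{2.2}$$
*respectively. The second sequence of $g$-vectors begins with $b\mathbf e_k-\mathbf e_t$ and $(ab-c)\mathbf e_k-\mathbf e_s$.*

(c) *Let $\mathbf w$ be in a branch, let $k$ be its last letter, and let $i,j$ be the other indices. With all data taken at $\mathbf w$, put*
$$\bar{\mathbf g}=\mathbf g_k-\alpha_{ik}^{-1}\mathbf g_i-\alpha_{jk}^{-1}\mathbf g_j,\qquad\mathscr V_\circ^{\mathbf w}=\mathcal C^\circ(\mathbf g_i,\mathbf g_j,\bar{\mathbf g}),\qquad\mathscr V^{\mathbf w}=\mathcal C(\mathbf g_i,\mathbf g_j)\cup\mathscr V_\circ^{\mathbf w}.$$
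*Then $|\Delta^{\ge\mathbf w}(B)|\subset\mathscr V^{\mathbf w}$. The limit direction along $\mathbf w[i,k,i,\dots]$ is $\alpha_{ik}\mathbf g_k-\mathbf g_i\in\mathcal C(\mathbf g_j,\bar{\mathbf g})$.*

For $\mathbf g=\mathbf g_k^{\mathbf w}$, we compute (2.2) for $B^{\mathbf w}$ and define
$$\mathbf u_{\mathbf g}=\eta_{\mathbf w}^{-1}(\mathbf u),\qquad \mathbf v_{\mathbf g}=\eta_{\mathbf w}^{-1}(\mathbf v).$$
These are the limit directions at the two ends of $L_{\mathbf g}$. Up to order and positive scalars, they do not depend on $\mathbf w$.

## 3. Euclidean algorithm for mutation maps

In this section, we attach a mutation sequence to each vector and show that the vector shrinks along it.

### 3.1. Orientation of the tree

For an oriented triple $(k,s,t)$, define
$$\begin{aligned}
W_k&=\{x_s<0<x_t,\ \ \alpha^{-1}\le x_t/|x_s|\le\alpha\},\\
R_k&=\{x_k<0,\ x_s>\gamma|x_k|\}\cup\{x_k=0,\ x_s>0>x_t\}\cup\{x_k>0,\ x_t<-\beta x_k\},\\
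P_k&=R_k\cap\{x_s>0>x_t\}=\{x_s>0>x_t,\ \ -x_s/\gamma<x_k<-x_t/\beta\}.
\end{aligned}$$
The set $R_k$ is open, and $P_k$ is an open convex cone. We split $W_k$ into $W_k^+,W_k^0,W_k^-$ according to the sign of $x_k$.

**Lemma 3.1.** (a) *Every nonzero vector lies in exactly one of $O,-O,W_1,W_2,W_3,R_1,R_2,R_3$.*

(b) *The map $\eta_k$ fixes $\pm\mathcal C(\mathbf e_s,\mathbf e_t)$ pointwise. For $j=s,t$, it maps $W_j$ onto $W_j'$ and preserves $x_j$ there. If $x$ lies in none of these four sets, then exactly one of $x\in R_k$ and $x'\in R_k'$ holds.*

*Proof.* (a) Let $x\notin\pm O$. At most one oriented triple satisfies $x_k<0<x_s$. If there is one, then $x$ lies in $R_k$, $W_t$ or $R_s$ according as $x_s/|x_k|$ is above, in, or below $[\gamma^{-1},\gamma]$. If there is none, then exactly one oriented triple satisfies $x_k=0$ and $x_s>0>x_t$, and $x\in R_k$. In each case $x$ lies in no other set of the list.

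(b) By symmetry, assume $x_k\le0$. If $x_k=0$, then $x'=x$. In this case $x\in R_k$ means $x_s>0>x_t$, and $x'\in R'_k$ means $x_t>0>x_s$.

If $x_k<0$, put $\rho=x_s/|x_k|$. Then $x_t'=x_t$ and $-x_s'/x_k'=c-\rho$. Since $c=\gamma+\gamma^{-1}$, we have $x\in R_k$ exactly when $\rho>\gamma$, and $x'\in R'_k$ exactly when $\rho<\gamma^{-1}$. The remaining range is equivalent both to $x\in W_t$ and to $x'\in W'_t$. ∎

Fix $x\ne0$. We orient the edge labeled $k$ away from $\mathbf w$ if $x^{\mathbf w}\in R_k$. By Lemma 3.1, each edge gets at most one orientation, and each vertex has at most one outgoing edge. A vertex with no outgoing edge is a *sink*. The *itinerary* of $x$ is the sequence of labels on the maximal directed path starting at $\emptyset$.

For $\mathbf g=\mathbf g_k^{\mathbf w}$, put $\mathcal W_{\mathbf g}=\{x\mid x^{\mathbf w}\in W_k\}$, and define $\mathcal W_{\mathbf g}^+,\mathcal W_{\mathbf g}^0,\mathcal W_{\mathbf g}^-$ likewise. By Lemma 3.1(b), these sets do not depend on $\mathbf w\in L_{\mathbf g}$. Let $\mathcal Z$ be the set of nonzero vectors with no sink, and let $\mathcal Z_\omega$ be its part with itinerary $\omega$.

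**Lemma 3.2.** *If $x$ has a sink, then its sinks form a subtree of a line, and all edges outside this subtree point towards it. For $x\in\mathcal W_{\mathbf g}$, this subtree is $L_{\mathbf g}$. Moreover, $|\Delta(B)|\cap|\Delta^-(B)|=\{0\}$, and*
$$\mathcal N:=\mathbb R^3\setminus\bigl(|\Delta(B)|\cup|\Delta^-(B)|\bigr)=\mathcal Z\sqcup\bigsqcup_{\mathbf g}\mathcal W_{\mathbf g}.\tag{3.1}$$

*Proof.* By Lemma 3.1, an unoriented edge joins two sinks. Hence a non-sink has one outgoing and two incoming edges. If a sink $\mathbf w$ has a non-sink neighbor, then this neighbor points to $\mathbf w$. By induction, every vertex beyond it is a non-sink pointing towards $\mathbf w$. So the sinks form a subtree, and all other edges point towards it.

At a sink, $x^{\mathbf w}$ lies in exactly one of $O,-O,W_1,W_2,W_3$. An edge between two sinks is unoriented, so by Lemma 3.1(b) the same alternative holds at all sinks. If it is $W_k$, the unoriented edges at a sink are those not labeled $k$, and the sinks form a line of type $k$. If it is $\pm O$, then $x^{\mathbf w}$ is the same vector at all sinks, and no label $k$ with $x_k^{\mathbf w}\ne0$ occurs between sinks. The remaining claims follow from Proposition 2.2. ∎

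**Lemma 3.3.** (a) *We have $R_k\cap\mathcal N\subset P_k$.*

(b) *Let $x'=\eta_k(x)$. If $x'\in P'_s$, then $x\in P_k$ and $x_k<0$. If $x'\in P'_t$, then $x\in P_k$ and $x_k>0$.*

(c) *Every infinite itinerary is irrational.*

*Proof.* Suppose that $x\in R_k$, $x_k<0$ and $x'_s<0$. Then $\rho=x_s/|x_k|$ lies in $(\gamma,c)$. The corresponding ratio for the oriented triple $(s,k,t)$ of $\mu_k(B)$ is
$$x'_k/|x'_s|=1/(c-\rho)>\rho,$$
so $x'\in R'_s$. This situation cannot repeat forever. Otherwise the ratios would increase to a solution $\rho>\gamma$ of $\rho(c-\rho)=1$, whereas the solutions are $\gamma^{\pm1}$.

(a) Let $x\in(R_k\cap\mathcal N)\setminus P_k$. By symmetry, assume $x_k<0$ and $x_t\ge0$. Then $x_k'>0$ and $x_t'\ge0$. Since $x'\notin O$, we get $x_s'<0$. So $x'$ satisfies the same assumptions for $(s,k,t)$, and the above situation repeats forever. This is a contradiction.

(b) In both cases $x\in R_k$ by Lemma 3.1. If $x'\in P_s'$, then $x_k'>0>x_t'$. Thus $x_k<0$, $x_t=x_t'<0$ and $x_s>\gamma|x_k|>0$. The other case follows by symmetry.

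(c) Suppose that some letter stops occurring. After moving the initial vertex and using symmetry, the itinerary is $[k,s,k,s,\dots]$ with $(k,s,t)$ oriented. By (a) and (b), the coordinate being mutated is negative at every step. This is again the excluded situation. ∎

### 3.2. Contraction

Let $\mathbf w\ne\emptyset$ have last letter $k$, and let $(k,s,t)$ be the oriented triple of $B^{\mathbf w^-}$. We write $a_{\mathbf w},b_{\mathbf w},\dots$ for the corresponding numbers (1.1). Put
$$\mathcal P^{\mathbf w}=\{x\mid x^{\mathbf w^-}\in P_k\},\qquad (X,Y,z)=\bigl(x_s^{\mathbf w^-},\,-x_t^{\mathbf w^-},\,x_k^{\mathbf w^-}\bigr).$$
Thus $\mathcal P^{\mathbf w}$ is defined by
$$X>0,\qquad Y>0,\qquad -X/\gamma_{\mathbf w}<z<Y/\beta_{\mathbf w}.\tag{3.2}$$

By Lemma 3.3(b), the sets $\mathcal P^{\mathbf w}$ decrease as $\mathbf w$ grows, and the coordinates mutated along $\mathbf w^-$ have constant signs on $\mathcal P^{\mathbf w}$. Hence $\eta_{\mathbf w^-}$ agrees on $\mathcal P^{\mathbf w}$ with a linear map of determinant $\pm1$, and $\mathcal P^{\mathbf w}$ is an open convex cone. By Lemma 3.3(a), $\mathcal Z_\omega\subset\mathcal P^{\mathbf w}$ for every nonempty prefix $\mathbf w$ of $\omega$.

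We call the passage from $\mathbf w$ to $\mathbf w[s]$ a *step of the first kind*, and the passage to $\mathbf w[t]$ a *step of the second kind*. The new triples are $(s,k,t)$ and $(t,s,k)$. On $\mathcal P^{\mathbf w[s]}$ and $\mathcal P^{\mathbf w[t]}$ respectively, (2.1) gives
$$\begin{aligned}
(X,Y,z)&\mapsto(-z,\ Y,\ X+cz),&\qquad(a,b,c)&\mapsto(b,a',c),\\
(X,Y,z)&\mapsto(X,\ z,\ bz-Y),&\qquad(a,b,c)&\mapsto(c,b,a').
\end{aligned}\tag{3.3}$$
A run of steps of one kind avoids one letter. So both kinds occur infinitely often in an irrational sequence.

**Lemma 3.4.** *Put $M=|x|\max_{i\neq j}\alpha_{ij}$, where $|x|$ is the Euclidean norm.*

(a) *If $x\in\mathcal P^{\mathbf w}$, then $X\le M/\beta_{\mathbf w}$, $Y\le M/\gamma_{\mathbf w}$ and $|z|\le M/(\beta_{\mathbf w}\gamma_{\mathbf w})$.*

(b) *If $x\in\mathcal Z$, then $(X,Y,z)\to0$ along the itinerary of $x$.*

*Proof.* A step of the first kind keeps $Y$ and $\gamma$, and it replaces $X$ by $-z<X/\gamma$. By Proposition 2.1(b) for the mutated matrix, the new $\beta$ is at most $\beta\gamma$. The second kind is symmetric. Hence $X$, $Y$, $\beta X$ and $\gamma Y$ never increase. Together with (3.2), this proves (a).

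For (b), let $X_n$ and $Y_n$ decrease to $X_\infty,Y_\infty\ge0$. When a step of the first kind is followed by one of the second kind, (3.3) gives
$$Y_{n+2}=X_n-cX_{n+1}\le X_n-2X_{n+1}.$$
This happens infinitely often by Lemma 3.3(c). Thus $Y_\infty\le-X_\infty$, and both limits vanish. By (3.2), $z$ also tends to $0$. ∎

### 3.3. Signs

Following [Rea14], we call $x$ and $y$ *equivalent* if $x_j^{\mathbf w}$ and $y_j^{\mathbf w}$ have the same sign in $\{+,0,-\}$ for all $j$ and $\mathbf w$. By (2.1), each $\eta_{\mathbf w}$ agrees with a linear isomorphism on the closure of each equivalence class.

**Lemma 3.5.** *The equivalence classes in $\mathcal N$ are the sets $\mathcal W_{\mathbf g}^+,\mathcal W_{\mathbf g}^0,\mathcal W_{\mathbf g}^-$ and the nonempty sets $\mathcal Z_\omega$. On $\mathcal W_{\mathbf g}^\pm$, no coordinate $x_j^{\mathbf w}$ vanishes.*

*Proof.* All points of one of these sets induce the same orientation of $\mathcal T$. At a sink, the set determines all three signs. At a vertex $\mathbf w$ with outgoing label $k$, Lemma 3.3(a) gives $x_s^{\mathbf w}>0>x_t^{\mathbf w}$. The sign of $x_k^{\mathbf w}=-x_k^{\mathbf w[k]}$ is determined as well, because $\mathbf w[k]$ is a sink or has an outgoing label different from $k$. So each set lies in one class, and the last claim holds.

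It remains to separate the sets. The three parts of one $\mathcal W_{\mathbf g}$ are separated by definition. Let $x\in\mathcal W_{\mathbf g}$ and $y\in\mathcal N\setminus\mathcal W_{\mathbf g}$, and let $k$ be the type of $L_{\mathbf g}$. Follow the directed path of $y$ from a vertex of $L_{\mathbf g}$. By Lemma 3.3(c), it stops on $L_{\mathbf g}$ or leaves $L_{\mathbf g}$. Hence $y^{\mathbf w}\in W_s\cup W_t\cup P_k$ for some $\mathbf w\in L_{\mathbf g}$. None of these sets allows the signs $x_s^{\mathbf w}<0<x_t^{\mathbf w}$.

Finally, two points of $\mathcal Z$ with different itineraries lie in different cones $P_j$ at some vertex. These cones have no common sign pattern. ∎

## 4. Exact support

### 4.1. Invariants

Put $D_k=\{x_s\ge0\ge x_t\}$. The cones $D_1,D_2,D_3,O,-O$ cover $\mathbb R^3$. On $D_k$, only the triple $(k,s,t)$ contributes to the last sum in the definition of $q$. Therefore
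$$q=q_k\quad\text{on }D_k.\tag{4.1}$$
Moreover, $q$ and all $q_k$ are positive on $\pm O\setminus\{0\}$.

**Lemma 4.1.** *Let $x\ne0$ and $x'=\eta_k(x)$. Then $\delta'(x')=\delta(x)$. Moreover, either $q'(x')=q(x)$, or both numbers are positive and one of $x,x'$ lies in $\pm O$. In particular, $\eta_{\mathbf w}(\mathcal Q(B))=\mathcal Q(B^{\mathbf w})$.*

*Proof.* By symmetry, assume $x_k\le0$. Then $(x'_k,x_s',x_t')=(-x_k,\,x_s+cx_k,\,x_t)$, and
$$\delta'(x')=-a'x_k+b(x_s+cx_k)+cx_t=\delta(x).$$
The coefficient of $x_kx_t$ is $ca-b$ in $q_s$, and it is $ca'-b$ in $q_s'$. Substitution gives
$$q'_s(x')=q_k(x),\qquad q'_k(x')=q_s(x).$$

Suppose $x_t\le0$. Then $x'\in D'_s$, so $q'(x')=q_k(x)$. If $x_s\ge0$, this equals $q(x)$. Otherwise $x\in-O$, and both numbers are positive.

Suppose $x_t\ge0$. Then $x\in D_s$, so $q(x)=q_k'(x')$. If $x_s'\le0$, this equals $q'(x')$. Otherwise $x'\in O$, and both numbers are positive. ∎

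**Lemma 4.2.** (a) *We have $q\le0$ on $\mathcal Z$. For $x\in\mathcal P^{\mathbf w}$ and $M$ as in Lemma 3.4, we have $q(x)\le7M^2/\min(\beta_{\mathbf w},\gamma_{\mathbf w})^2$.*

(b) *We have $q\le0$ on $\mathcal W^0_{\mathbf g}$. If $x\in\mathcal W_{\mathbf g}^\pm$ and $q(x)\ge0$, then $\pm\delta(x)>0$.*

(c) *If $q(x)>0$, then $\delta(x)\ne0$.*

(d) *Put $A_1=\alpha c-b\ge0$ and $A_2=\alpha b-c\ge0$. For $\lambda,\mu,\nu\ge0$ and $\mathbf u,\mathbf v$ as in (2.2),*
$$q(\lambda\mathbf e_k+\mu\mathbf u+\nu\mathbf v)=\lambda^2+\lambda(\alpha^{-1}\mu A_1+\alpha\nu A_2)+\mu\nu\alpha\,(4-C(B)).\tag{4.2}$$

*Proof.* (a) Let $x\in\mathcal P^{\mathbf w}$. Its images along $\mathbf w^-$ avoid $\pm O$, so $q$ is preserved by Lemma 4.1. Using (4.1), Lemma 3.4(a), $b\le2\beta$ and $c\le2\gamma$, we get
$$q(x)=X^2+Y^2+z^2+czX-bzY-a'XY\le X^2+Y^2+z^2+2M\Bigl(\frac X\beta+\frac Y\gamma\Bigr).$$
Both claims now follow from Lemma 3.4.

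(b) By Lemma 4.1, we may assume $\mathbf g=\mathbf e_k$. A point of $W_k$ has the form
$$x=\mu(\alpha\mathbf e_t-\mathbf e_s)+\nu(\mathbf e_t-\alpha\mathbf e_s)+z\mathbf e_k,\qquad\mu,\nu\ge0.$$
By symmetry, assume $z\ge0$. Then $x\in D_t$, and
$$q(x)=-\mu\nu\alpha(a^2-4)+z\,(z+\alpha^{-1}\mu A_1-\alpha\nu A_2),\qquad\delta(x)=az+\mu A_1-\nu A_2.$$
Here $A_1,A_2\ge0$ by Proposition 2.1(b). If $z=0$, then $q(x)\le0$. If $z>0$ and $q(x)\ge0$, then $\nu A_2\le z+\mu A_1$, so $\delta(x)\ge(a-1)z>0$.

(c) By Lemma 4.1, $\delta$ does not vanish at nonzero points of $|\Delta(B)|\cup|\Delta^-(B)|$. For the other points, use (3.1), (a) and (b).

(d) Put $z=\lambda+\alpha\nu A_2$ in the above formula for $q(x)$, and use
$$A_1A_2=\alpha(abc-b^2-c^2)=\alpha(a^2-C(B)).\qquad∎$$

### 4.2. Convexity

We use Tietze's theorem [Val64, Thm. 4.10] in the following form. Let $U\subset\mathbb R^n$ be open and connected. Suppose that for each $\xi\in\partial U$ there is a nonzero linear form $f$ with $f\ge f(\xi)$ on the part of $U$ in some neighborhood of $\xi$. Then $U$ is convex.

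**Proposition 4.3.** *We have $\mathcal Q\cap D_k=Q_k^+\cap D_k$. The set $\mathcal Q$ is an open convex cone contained in $Q_1^+\cup Q_2^+\cup Q_3^+$.*

*Proof.* By (4.1) and Lemma 4.2(c), $\delta$ does not vanish on the convex sets $Q_k^+\cap D_k$ and $(-Q_k^+)\cap D_k$. These sets contain $\mathbf e_s$ and $-\mathbf e_t$ respectively, which gives the first claim. Hence the open set $\mathcal Q$ is the union of $O\setminus\{0\}$ and three convex sets meeting it. So it is connected and lies in $Q_1^+\cup Q_2^+\cup Q_3^+$.

Let $\xi\in\partial\mathcal Q$. If $\delta(\xi)=0$, take $f=\delta$. Assume $\delta(\xi)>0$. Then $q(\xi)=0$, so $\xi\notin\pm O$. If $\xi$ is interior to some $D_k$, then $\mathcal Q$ coincides with the convex set $Q_k^+$ near $\xi$, and $f$ exists.

Otherwise, some oriented triple satisfies $\xi_k<0<\xi_s$ and $\xi_t=0$. Then $D_k\cup D_s$ is a neighborhood of $\xi$. Since $q(\xi)=0$, we may rescale so that $\xi$ is $\gamma\mathbf e_s-\mathbf e_k$ or $\mathbf e_s-\gamma\mathbf e_k$. The latter has $\delta=b-\gamma a\le0$, so $\xi=\gamma\mathbf e_s-\mathbf e_k$.

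For $j=k,s$, let $f_j$ be the differential of $q_j$ at $\xi$. We have $\xi+\varepsilon\mathbf e_s\in\mathcal Q\cap D_k\cap D_s$ for $\varepsilon>0$, so $\xi\in\partial Q_j^+$. Hence $f_j(\xi)=0$ and $f_j\ge0$ on $Q_j^+$. The forms $f_k$ and $f_s$ agree on $\{x_t=0\}$, and
$$f_k(\mathbf e_t)=\gamma a'-b=\gamma\,\delta(\xi),\qquad f_s(\mathbf e_t)=\gamma a-(ca-b)=\gamma^{-1}\delta(\xi).$$
Since $x_t\ge0$ on $D_s$, we get $f_k\ge f_s\ge0$ on $\mathcal Q\cap D_s$. Thus the nonzero form $f_k$ is nonnegative on $\mathcal Q\cap(D_k\cup D_s)$, and Tietze's theorem applies. ∎

### 4.3. Main theorem

**Theorem 4.4** (Exact support). *We have $\Gamma_{\mathbf g}\subset\mathcal Q\cap\Sigma_{\mathbf g}=\mathcal Q\cap\mathcal W_{\mathbf g}^+$ and*
$$\mathcal Q=\bigl(|\Delta(B)|\setminus\{0\}\bigr)\sqcup\bigsqcup_{\mathbf g}(\mathcal Q\cap\Sigma_{\mathbf g}).$$
*The sets $\mathcal Q\cap\Sigma_{\mathbf g}$ are the connected components of $\mathcal Q\setminus|\Delta(B)|$.*

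*Proof.* By Lemma 4.1, $\mathcal Q$ contains $|\Delta(B)|\setminus\{0\}$ and misses $|\Delta^-(B)|$. By Lemma 4.2, it misses $\mathcal Z$, $\mathcal W^0_{\mathbf g}$ and $\mathcal W^-_{\mathbf g}$. So (3.1) gives
$$\mathcal Q\setminus|\Delta(B)|=\bigsqcup_{\mathbf g}(\mathcal Q\cap\mathcal W_{\mathbf g}^+).$$

Let $\mathbf g=\mathbf g_k^{\mathbf w}$. By Lemma 3.5, $\eta_{\mathbf w}^{-1}$ agrees with a linear isomorphism $\Phi$ on the closure of $W_k^+$. This closure contains $\mathbf e_k,\mathbf u,\mathbf v$ and $W_k^0$. Hence
$$\Sigma_{\mathbf g}=\Phi(W_k),\qquad\mathcal W^+_{\mathbf g}=\Phi(W_k^+),\qquad\mathcal W^0_{\mathbf g}=\Phi(W_k^0).$$
By (4.2) and Lemma 4.2(b), we have $\Gamma_{\mathbf g}\subset\mathcal Q\cap\mathcal W_{\mathbf g}^+$. The convex set $\mathcal Q\cap\Phi(W_k)$ therefore meets $\Phi(W_k^+)$, and it misses $\Phi(W_k^0)$. So it equals $\mathcal Q\cap\mathcal W_{\mathbf g}^+$.

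Finally, no $x_j^{\mathbf w}$ vanishes on $\mathcal Q\setminus|\Delta(B)|$ by Lemma 3.5. So each connected subset lies in one equivalence class, and hence in one of the convex sets $\mathcal Q\cap\Sigma_{\mathbf g}$. ∎

This proof and Lemma 4.1 also show that the right side of (4.2), computed for $B^{\mathbf w}$, equals $q(\lambda\mathbf g+\mu\mathbf u_{\mathbf g}+\nu\mathbf v_{\mathbf g})$ whenever $\lambda,\mu,\nu\ge0$ and $\mu+\nu>0$. In particular, $\mathbf u_{\mathbf g},\mathbf v_{\mathbf g}\in\partial\mathcal Q$.

**Remark 4.5.** If $B$ is minimal, then $p_{ks}p_{kt}\ge2p_{st}$ for all oriented triples. So $q$ is at most $\sum x_i^2+\sum_{i<j} p_{ij}x_ix_j$, and $\mathcal Q$ also lies in the cone $Q^+_{\mathrm{initial}}$ of [AC26a, Thm. 1.6].

## 5. Optimal upper bounds

In this section, we put $\Omega=\Omega(B)=(|\Delta(B)|\setminus\{0\})\sqcup\bigsqcup_{\mathbf g}\Gamma_{\mathbf g}$.

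### 5.1. Global convex hull

**Theorem 5.1** (Optimal global bound). *The set $\Omega$ is an open convex cone, and $\operatorname{conv}|\Delta(B)|=\Omega\cup\{0\}$. We have $\Omega=\mathcal Q$ if and only if $C(B)=4$.*

*Proof.* We use $\mathcal Q+\overline{\mathcal Q}\subset\mathcal Q$. Suppose that $x=\lambda\mathbf g+\mu\mathbf u_{\mathbf g}+\nu\mathbf v_{\mathbf g}\in\mathcal Q$ with $\lambda\le0$ and $\mu,\nu\in\mathbb R$. Then $\mu\mathbf u_{\mathbf g}+\nu\mathbf v_{\mathbf g}\in\mathcal Q$. If $\mu\le0$, then $\nu\mathbf v_{\mathbf g}\in\mathcal Q$. This is impossible, because $\mathbf v_{\mathbf g}\notin\mathcal Q$ and $\delta(\mathbf v_{\mathbf g})\ge0$. So $\mu>0$, and likewise $\nu>0$. By (4.2), this forces $C(B)<4$.

If $C(B)=4$, it follows that $\mathcal Q\cap\Sigma_{\mathbf g}=\Gamma_{\mathbf g}$ for all $\mathbf g$. Hence $\Omega=\mathcal Q$.

Let $C(B)<4$. Then all weights exceed 2, since $a=2$ gives $C(B)=4+(b-c)^2$. Hence $\mathbf g,\mathbf u_{\mathbf g},\mathbf v_{\mathbf g}$ is a basis. Let $\ell_{\mathbf g}(x)$ be the coefficient of $\mathbf g$ in $x$. The first paragraph shows that
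$$\mathcal Q\cap\{\ell_{\mathbf g}\le0\}=(\mathcal Q\cap\Sigma_{\mathbf g})\setminus\Gamma_{\mathbf g}.$$
By (4.2), this set contains $\mathbf u_{\mathbf g}+\mathbf v_{\mathbf g}$. Theorem 4.4 now gives $\Omega\ne\mathcal Q$ and
$$\Omega=\{x\in\mathcal Q\mid\ell_{\mathbf g}(x)>0\text{ for all }\mathbf g\}.\tag{5.1}$$

In both cases $\Omega$ is convex. It contains $\mathbf e_k$, $\mathbf e_s$, $\mathbf e_t$, $b\mathbf e_k-\mathbf e_t$ and $(ab-c)\mathbf e_k-\mathbf e_s$, so $\mathbf e_k$ is an interior point. The homeomorphism $\eta_{\mathbf w}$ is linear on the closure of each $\mathcal W_{\mathbf g}^+$, so it maps $\Omega(B)$ onto $\Omega(B^{\mathbf w})$. Hence every $g$-vector is interior to $\Omega$. Each point of $\Omega$ is a positive multiple of a $g$-vector plus a point of $\overline\Omega$, so $\Omega$ is open.

Finally, $\mathbf u_{\mathbf g}$ and $\mathbf v_{\mathbf g}$ lie in the closure of $|\Delta(B)|$. Thus $\Omega$ lies in the closure of $\operatorname{conv}|\Delta(B)|$. An open subset of the closure of a convex set lies in that convex set, and the claim follows. ∎

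### 5.2. Convex hulls of branches

Let $\mathbf w\ne\emptyset$ have last letter $k$, and let $(k,s,t)$ be oriented for $B^{\mathbf w^-}$. Put $E=\mathcal C(\mathbf g_s^{\mathbf w},\mathbf g_t^{\mathbf w})$ and $\mathcal R=\{x\mid x^{\mathbf w^-}\in R_k\}$. By Lemma 3.2, a nonzero $x\in|\Delta(B)|$ has a sink $\ge\mathbf w$ exactly when the last edge of $\mathbf w$ is unoriented or points to $\mathbf w$. Therefore
$$|\Delta^{\ge\mathbf w}(B)|=E\cup(\mathcal R\cap|\Delta(B)|).\tag{5.2}$$
With Theorem 4.4, this determines the support of every $\Delta^{\ge\mathbf w}(B)$, including $\mathbf w=[k]$. For branches, it takes the following form.

**Theorem 5.2** (Optimal local bound). *If $\mathbf w$ is in a branch, then*
$$|\Delta^{\ge\mathbf w}(B)|=\mathscr V^{\mathbf w}\cap|\Delta(B)|,\qquad\operatorname{conv}|\Delta^{\ge\mathbf w}(B)|=\mathscr V^{\mathbf w}\cap\operatorname{conv}|\Delta(B)|.$$

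*Proof.* The inclusions $\subset$ follow from Proposition 2.4(c), since $\mathscr V^{\mathbf w}$ is convex.

The boundary of $R_k$ lies in the union of $\pm\mathcal C(\mathbf e_s,\mathbf e_t)$ and the two half-planes
$$\{x_k<0,\ x_s=\gamma|x_k|\}\subset W_t,\qquad\{x_k>0,\ x_t=-\beta x_k\}\subset W_s.$$
By (2.2), the first lies in the span of $\mathbf e_t$ and the limit vector along $[k,s,k,\dots]$. The second lies in the span of $\mathbf e_s$ and the limit vector along $[k,t,k,\dots]$. Their points in $\mathcal Q(B^{\mathbf w^-})$ lie in $W_t^+$ and $W_s^+$, and $\eta_{\mathbf w^-}^{-1}$ is linear on the closure of each of these two sets. By Proposition 2.4(c), $\mathcal Q\cap\partial\mathcal R$ therefore lies in the three planes bounding $\mathscr V_\circ^{\mathbf w}$.

So the convex set $\mathcal Q\cap\mathscr V_\circ^{\mathbf w}$ misses $\partial\mathcal R$. It contains $\mathbf g_k^{\mathbf w}\in\mathcal R$, so it lies in $\mathcal R$. By (5.2), the first equality holds.

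If $\Gamma_{\mathbf g}$ meets $\mathcal R$, then all vertices of $L_{\mathbf g}$ are $\ge\mathbf w$ by Lemma 3.2. In that case $\mathbf g,\mathbf u_{\mathbf g},\mathbf v_{\mathbf g}$ lie in the closure of $|\Delta^{\ge\mathbf w}(B)|$. Hence the open set $\Omega\cap\mathscr V_\circ^{\mathbf w}$ lies in the closure of $\operatorname{conv}|\Delta^{\ge\mathbf w}(B)|$, and so in this convex hull itself. The hull also contains $E$, which gives the second equality. ∎

### 5.3. Extreme rays

We call $\mathbf w\ne\emptyset$ *expanding* if $a_{\mathbf w}\le a'_{\mathbf w}$ and $b_{\mathbf w},c_{\mathbf w}>2$. Part (a) of the next lemma is the Fibonacci growth argument of Bowditch [Bow98].

**Lemma 5.3.** (a) *Let $\mathbf w_0$ be expanding. Then $a'_{\mathbf w}$ is nondecreasing in $\mathbf w\ge\mathbf w_0$, and $\sum_{\mathbf w\ge\mathbf w_0}(a'_{\mathbf w})^{-\varepsilon}<\infty$ for every $\varepsilon>0$.*

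(b) *If $x\in\mathcal Z$ and $\delta(x)\ne0$, then the itinerary of $x$ has an expanding prefix.*

*Proof.* If $a\le a'$, then $a'\ge bc/2\ge\max(b,c)$. After a step of the first kind, the new $a$ is $b$, and the new $a'$ is $a'c-b\ge a'\ge b$. The second kind is symmetric. So the condition $a\le a'$ persists, and $a'$ does not decrease. From then on, each step replaces one entry of the pair $(\log(b/2),\log(c/2))$ by at least the sum of both entries.

(a) The Stern–Brocot tree thus gives a bijection between the vertices $\mathbf w\ge\mathbf w_0$ and the pairs $(m,n)$ of coprime positive integers, such that
$$a'_{\mathbf w}/2\ge(b_{\mathbf w_0}/2)^m(c_{\mathbf w_0}/2)^n.$$
The sum is bounded by a product of two convergent geometric series.

(b) Suppose that no prefix is expanding. If $a>a'$ at every prefix, the weights are bounded along the itinerary. If $a\le a'$ at some prefix, then $b=c=2$ there, since otherwise one later step of each kind would give an expanding prefix. Then $a=a'=2$, and the weights are again bounded. By Lemma 3.4(b), the constant $\delta(x)=az+bX-cY$ tends to $0$. This is a contradiction. ∎

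**Theorem 5.4.** (a) *If $C(B)=4$, then $\overline\Omega=\overline{\mathcal Q}$ is polyhedral.*

(b) *If $C(B)<4$, then $\Lambda=\overline\Omega\cap\partial\mathcal Q\cap S^2$ is the set of unit vectors on the extreme rays of $\overline\Omega$. It is a Cantor set of Hausdorff dimension zero.*

*Proof.* (a) Each $q_k$ has rank at most 2, so $\overline{Q_k^+}$ is polyhedral. By Proposition 4.3, the convex cone $\overline{\mathcal Q}$ is a finite union of polyhedral cones. Hence it is polyhedral.

(b) By Proposition 4.3, $\partial\mathcal Q$ lies on three nondegenerate quadratic cones, so it contains no two-dimensional convex cone. Hence $\overline{\mathcal Q}$ contains no line, every ray in $\partial\mathcal Q$ is extreme, and $\partial\mathcal Q\cap S^2$ is a topological circle. By (5.1),
$$\overline\Omega=\{x\in\overline{\mathcal Q}\mid\ell_{\mathbf g}(x)\ge0\text{ for all }\mathbf g\}.$$
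A point of $\overline\Omega\cap\mathcal Q$ lies in the open set $\Omega$ or in some $\mathcal C^\circ(\mathbf u_{\mathbf g},\mathbf v_{\mathbf g})$, so it is not on an extreme ray. This proves the first claim.

The inequality $\ell_{\mathbf g}<0$ cuts out an open arc of the circle, whose endpoints are the directions of $\mathbf u_{\mathbf g}$ and $\mathbf v_{\mathbf g}$. The closed arc lies in the closure of $\mathcal W_{\mathbf g}^+$ and misses the ray of $\mathbf g$, so it lies in $\mathcal W_{\mathbf g}$. These closed arcs are therefore pairwise disjoint. Hence $\Lambda$ is nonempty, compact and without isolated points. It remains to prove that it has dimension zero, which also makes it totally disconnected.

Since $q=0$ on $\Lambda$, Lemma 4.1 gives $\Lambda\subset\mathcal N$. By Lemma 4.2(b), $\Lambda$ misses $\mathcal W_{\mathbf g}^-$. By (4.2), $\Lambda\cap\mathcal W_{\mathbf g}$ then consists of the two endpoints above. The supporting plane $\{\delta=0\}$ contains at most one point of $\Lambda$. By Lemma 5.3(b), it thus suffices to treat $\Lambda\cap\mathcal Z\cap\mathcal P^{\mathbf w_0}$ for each expanding $\mathbf w_0$.

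Let $i$ be the first letter of $\mathbf w_0$, let $\mathbf w\ge\mathbf w_0$, and let $x,y\in\Lambda\cap\mathcal P^{\mathbf w}$. Since $\mathcal P^{\mathbf w}\subset P_i$ is interior to $D_i$, we have $x,y\in\partial Q_i^+$. In linear coordinates where $q_i=r_0^2-r_1^2-r_2^2$, null vectors $(1,\xi)$ and $(1,\zeta)$ satisfy $q_i(2,\xi+\zeta)=|\xi-\zeta|^2$. So $|x-y|^2$ is at most a constant times $q_i(x+y)$. Applying Lemma 4.2(a) to $x+y\in\mathcal P^{\mathbf w}$, we get
$$\operatorname{diam}(\Lambda\cap\mathcal P^{\mathbf w})\le\frac{K}{\min(b_{\mathbf w},c_{\mathbf w})},$$
where $K$ depends only on $B$.

Call $\mathbf w$ a *turn* if it is obtained from some $\mathbf w_1\ge\mathbf w_0$ by two steps of different kinds. Then $\min(b_{\mathbf w},c_{\mathbf w})=a'_{\mathbf w_1}$ by (3.3) and Lemma 5.3(a). Each $\mathbf w_1$ gives two turns, so
$$\sum_{\mathbf w\text{ a turn}}\operatorname{diam}(\Lambda\cap\mathcal P^{\mathbf w})^\varepsilon<\infty\qquad(\varepsilon>0).$$
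Every point of $\mathcal Z\cap\mathcal P^{\mathbf w_0}$ lies in $\mathcal P^{\mathbf w}$ for infinitely many turns. Hence $\Lambda\cap\mathcal Z\cap\mathcal P^{\mathbf w_0}$ has $\varepsilon$-dimensional Hausdorff measure zero for every $\varepsilon>0$. ∎

**Example 5.5.** Let $b_{12}=b_{23}=b_{31}=3$, and consider $x=(z,-1,1)\in W_1$. The successive bounds compare as follows.

| Set | It contains $x$ exactly when |
|---|---|
| $Q_1^+\cup Q_2^+\cup Q_3^+$ | $z>(\sqrt{13}-3)/2\approx0.30$ |
| $Q^+_{\mathrm{initial}}$ | $z>1$ |
| $\mathcal Q$ | $z>(3+\sqrt{13})/2\approx3.30$ |
| the convex hull of the support | $z>(15+9\sqrt5)/10\approx3.51$ |
| the support | never |

## 6. Applications to mutation fans and scattering diagrams

### 6.1. Mutation fan

The *mutation fan* of [Rea14] consists of the closures of the equivalence classes of Subsection 3.3, together with their faces. In Reading's convention, it is the mutation fan of $B^\top$. We use the same definition for real matrices.

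**Theorem 6.1.** (a) *The closures of $\mathcal W_{\mathbf g}^\pm$ are simplicial cones. They have dimension 3 if $\delta(\mathbf g)>2$, and dimension 2 if $\delta(\mathbf g)=2$.*

(b) *For every irrational $\omega$, the set $\mathcal Z_\omega\cup\{0\}$ is a closed convex cone of dimension 1 or 2.*

(c) *The maximal cones of the mutation fan are the cones in* (a) *and* (b) *and the maximal cones of $\Delta(B)$ and $\Delta^-(B)$.*

(d) *The Hausdorff dimension of $\mathcal Z$ is at most 2.*

(e) *If $B$ is an integer skew-symmetrizable matrix, then $\mathcal Z$ contains no rational vector.*

*Proof.* (a) Let $\mathbf g=\mathbf g_k^{\mathbf w}$. By Lemma 3.5, these closures are linearly isomorphic to $\mathcal C(\pm\mathbf e_k,\ \alpha\mathbf e_t-\mathbf e_s,\ \mathbf e_t-\alpha\mathbf e_s)$, computed for $B^{\mathbf w}$. By Lemma 4.1, $\delta(\mathbf g)=\alpha+\alpha^{-1}$.

(b) Let $F$ be the intersection of the closures of $\mathcal P^{\mathbf w}$ over the nonempty prefixes $\mathbf w$ of $\omega$. It is a closed convex cone containing $\mathcal Z_\omega$, and $F\ne\{0\}$ by compactness of $S^2$.

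Let $0\ne x\in F$. The set of vectors for which a given edge of $\omega$ points backwards is open and misses the corresponding $\mathcal P^{\mathbf w}$. So no edge of $\omega$ points backwards for $x$. If $x$ had sinks, they would lie on a line by Lemma 3.2. Since $\omega$ is irrational, it eventually moves away from that line, which would give a backward edge. So $x$ has no sink, all edges are oriented, and $x\in\mathcal Z_\omega$.

The maps $\eta_{\mathbf w}$ along $\omega$ agree on $F$ with linear maps of determinant $\pm1$. The images of each point of $F$ tend to $0$ by Lemma 3.4(b). So $F$ contains no basis of $\mathbb R^3$.

(c) A class that meets $\{x\mid x^{\mathbf w}\in O\}$ is contained in it, and the interior of this cone is one class by Proposition 2.2. By symmetry, the same holds for $-O$. The other classes are given by Lemma 3.5. By Lemma 3.2, each listed cone has a point lying in no other listed cone.

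(d) By Lemma 5.3(b), it suffices to treat $\mathcal Z\cap\mathcal P^{\mathbf w_0}$ inside the unit ball, for expanding $\mathbf w_0$. Let $\mathbf w\ge\mathbf w_0$ and $r_{\mathbf w}=(a'_{\mathbf w})^{-2/3}$. The part of $\mathcal P^{\mathbf w}$ in the unit ball is convex. By Lemma 3.4(a) and $a'\le bc\le4\beta\gamma$, its volume is at most a constant times $r_{\mathbf w}^3$.

By John's ellipsoid theorem, this convex set lies in a slab of width at most a constant times $r_{\mathbf w}$. So it is covered by at most $Kr_{\mathbf w}^{-2}$ balls of radius $r_{\mathbf w}$, where $K$ depends only on $B$. Taking all $\mathbf w\ge\mathbf w_0$ of length $n$, we obtain a cover whose radii have $(2+\varepsilon)$-th powers summing to at most $K\sum_{\mathbf w} r_{\mathbf w}^{\varepsilon}$. This tends to $0$ as $n\to\infty$ by Lemma 5.3(a).

(e) The mutation maps of $B$ preserve $\mathbb Z^3\setminus\{0\}$. By Remark 2.3 and Lemma 3.4(b), no integer vector lies in the cone $\mathcal Z$. ∎

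Thus, for an integer matrix, the itinerary of every nonzero lattice point is finite. Computing it decides whether the point is the $g$-vector of a cluster monomial.

### 6.2. Chambers of the scattering diagram

Let $B$ be an integer skew-symmetrizable cluster-cyclic matrix. Let $\mathfrak D(B)$ be its cluster scattering diagram with principal coefficients and minimal support, drawn in $\mathbb R^3$ so that its cluster complex is $\Delta(B)$. A *chamber* is a connected component of the complement of the closure of the support. We use the following facts.

1. The support contains the coordinate planes and misses the interiors of $\pm O$. The map $\eta_k$ carries it onto the support of $\mathfrak D(\mu_k(B))$ [GHKK18, Thm. 1.24], [Rea20, §4].
2. The support contains the inverse image, under $x\mapsto(x_s,x_t)$, of the support of the rank 2 diagram for the indices $s,t$; see [Mul16] and [Yur23, §2].
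3. If $|b_{st}b_{ts}|>4$, then every rational ray in the interior of the complement of the rank 2 $G$-fan is a wall [GL23, Thm. 1].

**Corollary 6.2.** *The chambers of $\mathfrak D(B)$ are exactly the interiors of the maximal cones of $\Delta(B)$ and $\Delta^-(B)$.*

*Proof.* By fact 1, the support misses these interiors and contains their boundaries, so they are chambers. By facts 1–3, the support is dense in every three-dimensional $\mathcal W_{\mathbf g}$. By (3.1), any other chamber would lie in the union of $\mathcal Z$ and the two-dimensional sets $\mathcal W_{\mathbf g}$. This union has Lebesgue measure zero by Theorem 6.1, whereas a chamber is open and nonempty. ∎
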